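\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tY}{\widetilde{\mathcal Y}}
\newcommand{\tZ}{\widetilde{\mathcal Z}}
\newcommand{\N}{\mathsf N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[IP polynomial multiple recurrence for minimax groups]{An IP polynomial Szemer\'edi theorem for minimax groups via ordered box norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
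We consider multiple recurrence along IP-sets for polynomial maps whose derivatives generate a minimax group, thereby going beyond the finite generation hypothesis in the theorems of Bergelson, McCutcheon and Zorin-Kranich.

In particular, we prove the IP polynomial Szemer\'edi theorem over every commutative ring with minimax additive group, such as $\Z[1/m]$ or a ring of $S$-integers in a number field. This answers a question of De and Saikh. The proof replaces primitive extensions by extensions that are compact over a base living in an ultrapower.
\end{abstract}

\maketitle

\section{Introduction}

In ergodic Ramsey theory, patterns in dense sets are found by proving that sets of multiple return times are large; compare \cite{Fu77,Fu81}. A particularly strong notion of largeness asks the return times to meet the set of finite sums of every infinite sequence. For linear patterns this holds in all abelian groups, by Furstenberg and Katznelson \cite{FuKa85}. For polynomial patterns, the known theorems of this kind rest on a finite generation hypothesis.

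Let $\F$ be the set of finite non-empty subsets of $\mathbb N$, and write $\alpha<\beta$ if $\max\alpha<\min\beta$. An \emph{IP-ring} consists of all finite unions of the terms of a sequence $\alpha_1<\alpha_2<\cdots$. A subset of an abelian group is \emph{IP$^*$} if, for every sequence $(r_i)$ in the group, it contains a sum $r(\alpha)=\sum_{i\in\alpha}r_i$ with $\alpha\in\F$.

Let $G$ be an abelian group. The derivatives of a map $v\colon\F\to G$ are
\[
(D_\beta v)(\alpha)=v(\beta\cup\alpha)-v(\beta)-v(\alpha)\qquad(\beta<\alpha).
\]
We call $v$ a \emph{VIP-system} of degree at most $d$ if $D_{\beta_d}\cdots D_{\beta_1}v=0$ whenever $\beta_1<\dots<\beta_d$. Two maps have the same \emph{germ} if they agree whenever $\min\alpha$ is large. The \emph{derived group} of $v$ is generated by the germs of $v$ and of its iterated derivatives. An abelian group is \emph{minimax} if it has a finite series with cyclic or quasicyclic factors.

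\begin{Ex}\label{ex:ring}
Let $R$ be a commutative ring, let $(r_i)$ be a sequence in $R^m$, and let $q\colon R^m\to R^n$ be a polynomial map with $q(0)=0$. Then $v(\alpha)=q(r(\alpha))$ is a VIP-system, and $D_\beta v$ arises in the same way from the polynomial $q(x+r(\beta))-q(x)-q(r(\beta))$. Hence the derived group is a section of a finite power of $(R,+)$, and it is minimax if $(R,+)$ is.

For $R=\Z[1/2]$, $r_i=2^{-i}$ and $q(x)=x^2$, we get $D_\beta v=2r(\beta)\,r$. Here the derived group is not finitely generated, even after restriction to an IP-ring; see \cite[Thm.~C]{DeSa26}.
\end{Ex}

Bergelson and McCutcheon \cite{BeMc00} proved that the return times in the polynomial Szemer\'edi theorem \cite{BeLe96} form an IP$^*$ set. Their result was extended to finitely generated derived groups by McCutcheon \cite{Mc05} and, in the nilpotent setting, by Zorin-Kranich \cite{Zo14}. Over arbitrary countable integral domains, multiple recurrence was established in \cite{BeLeMc05}, without the IP$^*$ conclusion. Recently, De and Saikh \cite{DeSa26} extended the \emph{single} recurrence theorem of \cite{BeFuMc96} to minimax derived groups, and in \cite[\S7]{DeSa26} they raised the question of multiple recurrence over rings with minimax additive group. The aim of this paper is to settle this question.

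We call an ultrafilter $\fp$ on $\F$ \emph{admissible} if it contains each set $\{\alpha:\min\alpha>n\}$ and is idempotent, that is,
\[
\fp\text{-}\lim_\alpha x(\alpha)=\fp\text{-}\lim_\beta\,\fp\text{-}\lim_\gamma x(\beta\cup\gamma)
\]
for all maps $x$ into compact Hausdorff spaces. Every IP-ring belongs to an admissible ultrafilter; see \cite{HiSt12} for background. Upper Banach density is denoted by $d^*$. Our results are collected in the following theorem.

\begin{Thm}\label{thm:main}
Let $G$ be an abelian group acting by measure-preserving transformations $T_g$ on a probability space $(X,\mathcal B,\mu)$, and let $\mu(A)>0$.

\smallskip
\textup{(1)} Let $v_1,\dots,v_k\colon\F\to G$ be VIP-systems with minimax derived groups. Then, for every admissible ultrafilter $\fp$,
\[
\fp\text{-}\lim_\alpha\mu\big(A\cap T_{v_1(\alpha)}^{-1}A\cap\dots\cap T_{v_k(\alpha)}^{-1}A\big)>0.
\]

\textup{(2)} Let $R$ be a commutative ring with minimax additive group, let $G=R^n$, and let $q_1,\dots,q_k\colon R^m\to R^n$ be polynomial maps vanishing at $0$. Then
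\[
\big\{r\in R^m:\mu\big(A\cap T_{q_1(r)}^{-1}A\cap\dots\cap T_{q_k(r)}^{-1}A\big)>0\big\}
\]
is IP$^*$.

\smallskip
\textup{(3)} For $R$ and $q_1,\dots,q_k$ as in \textup{(2)}, and for $E\subseteq R^n$ with $d^*(E)>0$, the set of all $r\in R^m$ with $d^*\big(E\cap\bigcap_j(E-q_j(r))\big)>0$ is IP$^*$.
\end{Thm}

The paper is arranged as follows. Section~\ref{sec:prelim} sets up generic polynomial expressions and an iterated ultrapower of $X$. It also records the two main results that we import, namely the projection theorem of De and Saikh and a multiparameter polynomial Hales--Jewett theorem.

In Section~\ref{sec:box} we adapt the box seminorms of Host and Kra \cite{HoKr05,Ho09} to IP-limits, where the order of the directions has to be retained. Of particular importance is Proposition~\ref{prop:concat}, an ordered analogue of the concatenation theorem of Tao and Ziegler \cite{TaZi16}.

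In the finitely generated case, the ascending chain condition provides an extension along which every direction is either compact or mixing. This argument is not available to us. Section~\ref{sec:ext} constructs a substitute: an extension of a given factor that is compact over a larger base, which lies in the ultrapower and is relatively independent of $X$. In Section~\ref{sec:rec} we prove that the remaining directions are mixing over this base, and we lift multiple recurrence. The paper ends with the proof of Theorem~\ref{thm:main}.

\section{Minimax groups and generic expressions}\label{sec:prelim}

We fix the data of Theorem~\ref{thm:main}(1), with all $v_i$ of degree at most $d$. We may assume that $G$ is countable and, passing to the factor generated by $A$, that $X$ is a standard probability space. A \emph{system} is such a space with an action of $G$, and a \emph{factor} is an invariant sub-$\sigma$-algebra. Functions are real-valued, and $T_gf=f\circ T_g$.

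\subsection{Minimax groups and rigidity}
Let $W$ be the sum of the derived groups of the $v_i$, and let $W_0\le W$ be generated by the germs of the $v_i$. Then $W$ is minimax. We fix finitely generated subgroups $W(1)\le W(2)\le\cdots$ with union $W$.

We use the following standard facts; compare \cite{LeRo04}. Subgroups and quotients of a minimax abelian group $K$ are minimax, and $K$ has a finitely generated subgroup whose quotient is a direct sum of finitely many quasicyclic groups. Thus $K$ has finite torsion-free rank, and $K/nK$ is finite for $n\ge1$. Only finitely many primes divide orders of elements of $K$, and each finite order occurs only finitely often. The number $m(K)$ of infinite factors in a series with cyclic or quasicyclic factors is an invariant, and it drops on passing to a subgroup of infinite index.

\begin{Thm}[{\cite[Thm.~A]{DeSa26}}]\label{thm:DS}
Let $U$ be a unitary representation of $G$ on a separable Hilbert space, and let $v$ be a VIP-system with minimax derived group. Every IP-ring contains an IP-ring along which, for each $w$ in the derived group, $U_{w(\alpha)}$ converges weakly to an orthogonal projection as $\min\alpha\to\infty$.
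\end{Thm}

A $\fp$-limit in a compact metric space is also a limit along a suitable IP-ring. Hence, in every system and for every $w\in W$, the weak limit $P_w=\fp\text{-}\lim T_{w(\alpha)}$ is an orthogonal projection. We have $P_wf=f$ if and only if $\|T_{w(\alpha)}f-f\|_2\to0$ along $\fp$. So the $P_w$ are commuting conditional expectations onto factors, and $\{w:P_wf=f\}$ is a subgroup. For $H\le W$ we put $P_H=\inf_{w\in H}P_w$.

A \emph{slot} is a descending sequence $S=(H_n)$ of subgroups of $W$, and we put $P_S=\sup_nP_{H_n}$. Subgroups are regarded as constant sequences. Slots are added termwise, so that $P_{S+S'}=P_SP_{S'}$. We write $S\preceq S'$ if every term of $S$ contains a term of $S'$; this implies $P_S\le P_{S'}$.

For each slot $S$ there is an ultrafilter $\fq_S$ on $G$ such that $\fq_S\text{-}\lim_gT_g=P_S$ weakly, in every system. Indeed, the iterated $\fp$-limit of $T_{w_1(\alpha_1)+\dots+w_n(\alpha_n)}$ is $P_{w_1}\cdots P_{w_n}$, and two further limits of ultrafilters produce $P_H$ and $P_S$.

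\subsection{Expressions and directions}
The elements of $\Q\smallsetminus\{0\}$ are called \emph{variables}. A variable $b$ takes values $\alpha_b\in\F$, and we write $\alpha_I=\bigcup_{b\in I}\alpha_b$. A \emph{family} is a function of the values of finitely many variables $b_1<\dots<b_m$. We abbreviate
\[
\lim=\fp\text{-}\lim_{\alpha_{b_1}}\cdots\,\fp\text{-}\lim_{\alpha_{b_m}},
\]
and \emph{almost surely} (a.s.) refers to this iterated ultrafilter. A \emph{substitution} $\theta$ replaces each positive variable $b$ under consideration by a finite non-empty set $I_b$ of positive variables, with $I_b<I_c$ for $b<c$. It acts on families by $\alpha_b\mapsto\alpha_{I_b}$. Since $\fp$ is idempotent, substitutions do not change limits.

Let $\Phi$ be the free abelian group on symbols $[i;J]$, where $1\le i\le k$ and $J$ is a set of positive variables with $1\le|J|\le d$. We read $[i;J]$ as the $G$-valued family $\sum_{\varnothing\ne I\subseteq J}(-1)^{|J\smallsetminus I|}v_i(\alpha_I)$. Substitutions act on $\Phi$ accordingly: $\theta[i;J]$ is the sum of all $[i;J']$ such that $J'\subseteq\bigcup_{b\in J}I_b$ meets each $I_b$, $b\in J$.

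A \emph{direction} is a formal integer combination $w$ of symbols $\langle i;J\rangle$ with $0\le|J|\le d-1$. We read $\langle i;J\rangle$ as the $W$-valued family given by the derivative of $v_i$ with respect to the $\alpha_b$, $b\in J$. Substitutions act in the same way. The terms with $J=\varnothing$ form the \emph{constant term} $w_0\in W_0$.

If $z$ exceeds the variables of $w$, then $w(z)\in\Phi$ is obtained by turning each $\langle i;J\rangle$ into $[i;J\cup\{z\}]$. Every $g\in\Phi$ is uniquely a finite sum $\sum_zw_z(z)$. If $b<z$ also exceeds the variables of $w$, then
\begin{equation}\label{eq:split}
w(z)|_{z\to\{b,z\}}=w(b)+w(z)+(D_bw)(z)
\end{equation}
for a direction $D_bw$, which represents the derivative of $w$ with respect to $\alpha_b$.

To \emph{delete} a variable $b$ from an expression or a direction $g$ is to drop all symbols containing $b$. If $B$ consists of $d+1$ variables close to $b$, the result equals
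\begin{equation}\label{eq:delete}
\sum_{\varnothing\ne I\subseteq B}(-1)^{|I|+1}\,g|_{b\to I}.
\end{equation}
So a subgroup that is closed under substitutions is closed under deletions. Moreover, the coefficients in \eqref{eq:delete} add up to $1$. Therefore, if a direction $w$ is a.s.\ constant modulo a subgroup $H\le W$, then $w\equiv w_0$ modulo $H$ a.s.

\begin{Lem}\label{lem:PHJ}
Let $M\le\Phi\times\Phi$ be closed under substitutions, let $u_1,\dots,u_n\in M$, and let $l\in\mathbb N$. There is a finite set of pairs $(u,\theta)$, with $u\in M$ and $\theta$ a substitution, such that the following holds. Whenever all the elements $u+\theta u_i$ are coloured with $l$ colours, one of the pairs makes $u+\theta u_1,\dots,u+\theta u_n$ monochromatic.
\end{Lem}

\begin{proof}
For $M=\Phi\times\Phi$ this is an instance of the multiparameter form \cite[\S3.3]{Zo14} of the polynomial Hales--Jewett theorem \cite{BeLe99}. That result applies to maps of $I_1<\dots<I_m$ which are sums of $m$ terms, the $j$th being a VIP-system of bounded degree in $I_j$ with coefficients depending on $I_1,\dots,I_{j-1}$. The maps $\theta\mapsto\theta u_i$ have this form. For general $M$, pull colourings back along a map $\pi\colon\Phi\times\Phi\to M$ with $\pi(u+u')=\pi(u)+u'$ for $u'\in M$.
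\end{proof}

\subsection{The limit space}
Let $J$ be a finite set of variables. The uniformly bounded families in $L^\infty(X)$ with variables in $J$, modulo those with $\lim\|F\|_1=0$, form the algebra $L^\infty(\Omega_J)$ of an ultrapower of $X$. Let $\Omega$ be the probability space generated by the directed union of these algebras. Thus $X=\Omega_\varnothing$ is a factor of $\Omega$.

Every $G$-valued family $g$ induces an automorphism $T_g$ of $\Omega$. So does every order automorphism of $\Q$ fixing $0$; we call these \emph{relabellings}. Substitutions induce integral-preserving embeddings of the algebras $L^\infty(\Omega_J)$.

\begin{Lem}\label{lem:tail}
If $F\in L^2(\Omega)$ is fixed by all relabellings that fix the finite set $J$ pointwise, then $F\in L^2(\Omega_J)$.
\end{Lem}

\begin{proof}
Let $F'$ be a family with $\|F-F'\|_2<\varepsilon$, and let $B$ be the set of its variables in one of the intervals cut out by $J\cup\{0\}$. Choose a relabelling $\sigma$, supported in this interval, with $\sigma B>B$. Then $\|F'-\sigma F'\|_2<2\varepsilon$. We can fix the values of the variables in $B$, as functions of the earlier variables, so that this inequality persists. This turns $F'$ into a family $F''$ without variables in the interval, and $\|F-F''\|_2<3\varepsilon$. It remains to repeat this for each of the finitely many intervals.
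\end{proof}

We also need the usual van der Corput argument.

\begin{Lem}\label{lem:vdC}
Let $F$ and $x$ be bounded families, and let $z>0$ be a variable not occurring in $F$. Choose $0<b<z$ beyond all variables less than $z$ that occur in $F$ or $x$, and put $x'=x|_{z\to\{b,z\}}$. If $\int xx'=0$, then $\int Fx=0$.
\end{Lem}

\begin{proof}
For $b<b_1<\dots<b_n<z$ put $x_j=x|_{z\to\{b_j,\dots,b_n,z\}}$. The $x_j$ are pairwise orthogonal and of equal norm, and $\int Fx_j=\int Fx$. Apply Bessel's inequality and let $n\to\infty$.
\end{proof}

\section{Ordered box norms and concatenation}\label{sec:box}

Host and Kra \cite{HoKr05,Ho09} built seminorms from iterated relative products over invariant $\sigma$-algebras. We use the projections $P_S$ instead. Our handling of dual functions follows ideas of Green and Tao \cite{GrTa08,Ta06}.

Fix a factor $\Y$ of $X$. A \emph{list} is a finite sequence $L=(S_1,\dots,S_s)$ of slots. We define systems $X^L$, with coordinates in $X$ indexed by $\omega\in\{0,1\}^{s+1}$, as follows. We put $X^\varnothing=X\times_\Y X$, and $X^{L,S}$ is the relative product of two copies of $X^L$ over the factor belonging to $P_S$. For $f\in L^\infty(X)$ let $f^\otimes=\bigotimes_\omega f$ and $\N_L(f)=\int_{X^L}f^\otimes$. Then $\N_\varnothing(f)=\|\E(f|\Y)\|_2^2$ and
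\begin{equation}\label{eq:rec}
\N_{L,S}(f)=\|P_Sf^\otimes\|_2^2=\fq_S\text{-}\lim_g\N_L(f\cdot T_gf).
\end{equation}
This recursion yields two \emph{monotonicity} properties. Replacing a slot $S$ by $S'\succeq S$ does not decrease $\N_L$. If $L'$ arises from $L$ by inserting one slot, then $\N_L^2\le\N_{L'}$.

The \emph{dual function} $\mathsf D_L((f_\omega)_{\omega\ne0})$ is the conditional expectation of $\bigotimes_{\omega\ne0}f_\omega$ on the coordinate $0$ of $X^L$. Let $\mathcal D_L$ be the set of dual functions with $|f_\omega|\le1$, and let $\mathcal A_L^n$ be the closed convex hull of the products of $n$ elements of $\mathcal D_L$. These sets are symmetric and $G$-invariant. They contain the $\Y$-measurable functions bounded by $1$, and $\mathcal A_L^n\mathcal A_L^{n'}\subseteq\mathcal A_L^{n+n'}$.

\begin{Lem}\label{lem:dual}
\textup{(1)} Let $u$ be a product of $n$ elements of $\mathcal D_{L,S}$, and let $m\in\mathbb N$. There are $P_S$-fixed functions $R_1,\dots,R_n$ on $X^L$ and functions $\varphi_1,\dots,\varphi_{m^n}$ on $X$, all bounded by $1$, such that for every $g\in G$ there are $c_a\in\mathcal A_L^n$ with
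\[
\Big\|T_gu-m^{-n}\sum_ac_a\varphi_a\Big\|_2\le\frac{2n}{\sqrt m}+\sum_j\|T_gR_j-R_j\|_2.
\]

\textup{(2)} Given $s,n,\varepsilon$, there is $\delta>0$ such that, for all lists $L$ of length $s$, the conditions $|h|\le1$ and $\N_L(h)<\delta$ imply $|\int hu|\le\varepsilon$ for all $u\in\mathcal A_L^n$.

\textup{(3)} If all $f_\omega$ lie in $\mathcal A_L^n$, then $\mathsf D_M((f_\omega))\in\mathcal A_L^{n'}$, where $n'$ depends only on $n$ and the length of $M$.
\end{Lem}

\begin{proof}
(1) By multiplying approximations, we reduce to $n=1$. Write $u=\mathsf D_{L,S}((f_{\omega\epsilon}))$ with $\epsilon\in\{0,1\}$, and put $R=P_S(\bigotimes_\omega f_{\omega1})$. Then $u$ is the conditional expectation of $R\cdot\bigotimes_{\omega\ne0}f_{\omega0}$ on the coordinate $0$ of $X^L$. Since $R$ lies in the closed convex hull of the translates of $\bigotimes f_{\omega1}$, random sampling gives $g_1,\dots,g_m$ such that the average of the $T_{g_a}\bigotimes f_{\omega1}$ is within $2/\sqrt m$ of $R$. Take $\varphi_a=T_{g_a}f_{01}$ and $c_a=\mathsf D_L((T_gf_{\omega0}\cdot T_{g_a}f_{\omega1})_{\omega\ne0})$.

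(2) The case $s=0$ is clear. For a list $(L,S)$ it suffices to treat products $u$ as in (1), and we choose $m$ large. Write $\int hu=\int T_gh\cdot T_gu$ and let $g$ tend to $\fq_S$. Then $\|T_gR_j-R_j\|_2\to0$ and
\[
\N_L(\varphi_a\cdot T_gh)\to\langle P_Sh^\otimes,\varphi_a^\otimes\rangle\le\N_{L,S}(h)^{1/2}.
\]
By induction, each $\int c_a\varphi_aT_gh$ is small.

(3) This holds for $M=\varnothing$. It follows in general, because $\mathsf D_{M,S}((f_{\omega\epsilon}))$ is the weak $\fq_S$-limit of $T_gf_{01}\cdot\mathsf D_M((f_{\omega0}\cdot T_gf_{\omega1})_{\omega\ne0})$.
\end{proof}

From now on, a list may be a family of lists of a fixed length. For the rest of this section we work in $\Omega_J$, where $J\ne\varnothing$ contains all variables concerned. Put $\N_L(F)=\lim\N_{L}(F)$, the right side being formed from a representing family. This is well defined, as is $\mathsf D_LF=\mathsf D_L(F,\dots,F)$, since both operations are $L^1$-Lipschitz on bounded sets.

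Let $Z(L)$ be the $\sigma$-algebra generated by the families with values in $\mathcal D_L$. It is invariant under all $T_g$. By random sampling, families with values in $\mathcal A_L^n$ are $Z(L)$-measurable. We write $Q_L=\E(\,\cdot\,|Z(L))$.

\begin{Prop}\label{prop:Z}
\textup{(1)} For bounded $F$, we have $\N_L(F)=0$ if and only if $Q_LF=0$. If $|F|\le1$, then $\N_L(F)\le\|Q_LF\|_1$.

\textup{(2)} If $\mathcal X$ is an intersection of $\sigma$-algebras $Z(L)$, then every $Q_M$ preserves $L^2(\mathcal X)$. In particular, the $Q_M$ commute.

\textup{(3)} Let $F\in L^\infty(Z(L,S))$ and $\varepsilon>0$. There are bounded families $\varphi_1,\dots,\varphi_l$, and finitely many bounded families $R_j$ of $P_S$-fixed functions on $X^L$, with the following property. If $g$ is a $G$-valued family, in any variables, with $\lim\|T_gR_j-R_j\|_2=0$ for all $j$, then $\|T_gF-\sum c_a\varphi_a\|_2<\varepsilon$ for some $Z(L)$-measurable $c_a$ with $|c_a|\le1$.
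\end{Prop}

\begin{proof}
Part (1) follows from $\N_L(F)=\int F\cdot\mathsf D_LF$ and Lemma~\ref{lem:dual}(2). Part (3) follows from Lemma~\ref{lem:dual}(1), on approximating $F$ by a polynomial in dual families.

For (2), note that every $F\in L^\infty(Z(L))$ is an $L^2$-limit of uniformly bounded polynomials in dual families. So $\mathsf D_MF$ is $Z(L)$-measurable by Lemma~\ref{lem:dual}(3). Now let $F\in L^\infty(\mathcal X)$ and $F'=F-\E(F|\mathcal X\cap Z(M))$. Then $\mathsf D_MF'$ is $\mathcal X\cap Z(M)$-measurable, whence $\N_M(F')=0$. Thus $Q_MF=\E(F|\mathcal X\cap Z(M))$.
\end{proof}

By (1), $Q_LF$ does not change when $J$ is enlarged, and we use the notation $Z(L)$ also for the resulting $\sigma$-algebra in $\Omega$. By monotonicity, $Z(L)$ grows when slots are inserted or are increased with respect to $\preceq$.

Since $\min\alpha_b\to\infty$ for $b\in J$, a $G$-valued family can be chosen, one value at a time, to realise finitely many $\fq_S$-limits with errors tending to zero. We use this in the next two proofs.

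\begin{Lem}\label{lem:small}
If $F'\in L^\infty(Z(M,S'))$ and $\N_{M,S+S'}(F)=0$, then
\[
\lim\langle P_SF^\otimes,F'^{\otimes}\rangle_{X^M}=0.
\]
\end{Lem}

\begin{proof}
Let $|F|,|F'|\le1$, and apply Proposition~\ref{prop:Z}(3) to $F'$. Choose first $g$ along $\fq_S$ and then $g'$ along $\fq_{S'}$, so that $\N_M(F'\cdot T_gF)$ is the limit in question, $\lim\|T_{g'}R_j-R_j\|_2=0$, and
\[
\N_M(\varphi_a\cdot T_{g+g'}F)=\lim\langle P_SP_{S'}F^\otimes,\varphi_a^\otimes\rangle=0\qquad\text{for all }a.
\]
Then $\|Q_M(T_{g'}F'\cdot T_{g+g'}F)\|_2<\varepsilon$, and so $\N_M(F'\cdot T_gF)<\varepsilon$.
\end{proof}

For $L=(S_1,\dots,S_a)$ and $L'=(S'_1,\dots,S'_b)$, let $L*L'$ be the list of all $S_i+S'_j$, in lexicographic order.

\begin{Prop}\label{prop:concat}
For all lists $M,L,L'$ we have $Z(M,L)\cap Z(M,L')\subseteq Z(M,L*L')$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:Z}(2), an intersection $\mathcal X$ as considered there is contained in $Z(M')$ as soon as $0$ is the only $F\in L^\infty(\mathcal X)$ with $\N_{M'}(F)=0$. Thus Lemma~\ref{lem:small}, with $F'=F$, gives
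\begin{equation}\label{eq:one}
Z(M,S)\cap Z(M,S')\subseteq Z(M,S+S').
\end{equation}
Next we claim that, for such an intersection $\mathcal X$,
\begin{equation}\label{eq:step}
\mathcal X\cap Z(M)\subseteq Z(M')\quad\Longrightarrow\quad\mathcal X\cap Z(M,S)\subseteq Z(M',S).
\end{equation}
Let $F\in L^\infty(\mathcal X\cap Z(M,S))$ with $\N_{M',S}(F)=0$. Choose $g$ so that $h=F\cdot T_gF$ satisfies $\N_{M'}(h)=0$ and $\N_M(h)=\N_{M,S}(F)$. The function $Q_Mh$ is measurable for $\mathcal X\cap Z(M)\subseteq Z(M')$, hence orthogonal to $h$, hence zero. So $\N_{M,S}(F)=0$ and $F=0$. This proves \eqref{eq:step}.

Let $L_i$ and $L'_j$ denote initial segments, and put $\mathcal X_i=Z(M,L_i)\cap Z(M,L')$. Let $M_{i,j}$ be the initial segment of $(M,L*L')$ ending with $S_i+S'_j$, with the conventions $M_{0,b}=M$ and $M_{i,0}=M_{i-1,b}$. We show by induction on $i$ that $\mathcal X_i\subseteq Z(M_{i,b})$.

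The case $i=0$ is trivial. For $i\ge1$, \eqref{eq:step} gives $\mathcal X_i\subseteq Z(M_{i,0},S_i)$. We now prove $\mathcal X_i\cap Z(M,L'_j)\subseteq Z(M_{i,j})$ by induction on $j$, the case $j=0$ being clear. By \eqref{eq:step}, the left side lies in $Z(M_{i,j-1},S'_j)$. By monotonicity, it lies in $Z(M_{i,j-1},S_i)$. So \eqref{eq:one} applies, and $j=b$ completes the argument.
\end{proof}

\section{A compact extension over an enlarged base}\label{sec:ext}

The proofs in \cite{BeMc00,Mc05,Zo14} select a maximal subgroup along which some extension of $\Y$ is compact. We maximise the invariant $m(K)$ instead, which also governs the induction in \cite{DeSa26}, and we allow compactness to be measured relative to box norms. Throughout this section, $\Y\ne\mathcal B$ modulo null sets.

A \emph{datum} is a pair $\Delta=(K,K_0)$ with $K\le W$ and $K_0\le K\cap W_0$. We write $\Delta'>\Delta$ if $m(K')>m(K)$, or if $m(K')=m(K)$ and $K_0'\supsetneq K_0$. There are no infinite ascending chains of data. For $t\in\mathbb N$ we define the slot
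\[
S(\Delta,t)=\big(K_0+(W(t)\cap n!K)\big)_{n\ge1},
\]
which decreases with $t$ in the sense of $\preceq$. A sequence $(\Delta_1,\dots,\Delta_s)$ is called \emph{inert} if
\[
\lim_{t\to\infty}\N_{S(\Delta_1,t),\dots,S(\Delta_s,t)}(f)=0\qquad\text{for all }f\in L^\infty(X)\text{ with }\E(f|\Y)=0.
\]
The empty sequence is inert, and the sequence with the single term $(0,0)$ is not. So we can choose an inert sequence $(\Delta_1,\dots,\Delta_s)$ and a datum $\Delta=(K,K_0)$ such that $(\Delta_1,\dots,\Delta_s,\Delta)$ is not inert, with $\Delta$ maximal among all such choices. By maximality and induction on $n$,
\begin{equation}\label{eq:inert}
(\Delta_1,\dots,\Delta_s,\Delta'_1,\dots,\Delta'_n)\text{ is inert whenever all }\Delta'_j>\Delta.
\end{equation}

For a variable $q<0$ we put
\[
t_q=\min\alpha_q,\qquad B_q=(S(\Delta_1,t_q),\dots,S(\Delta_s,t_q)),\qquad H_q=K_0+t_q!\,K.
\]
For a subspace $V$ of $\Q\otimes(W/K)$, let $[V]$ be the slot $(n!(K+\Lambda))_n$, where $\Lambda\le W$ is finitely generated and spans $V$. The projection $P_{[V]}$ is independent of $\Lambda$. A direction $w$ is \emph{free} if a.s.\ it has infinite order modulo $K$, and we then write $[w]$ for the slot of the line that it spans.

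A \emph{base list} is a list $(B_q,S_1,\dots,S_n)$ in which each $S_j$ is either $S(\Delta',t_q)$ with $\Delta'>\Delta$, or $[w]$ with $w$ free. We put
\[
\tY=\bigvee_MZ(M),\qquad\tZ=\bigvee_{M,\,q'<0}Z(M,H_{q'}),
\]
where $M$ runs through the base lists. Both joins are directed: two base lists can be \emph{merged}, by using the smaller $q$ and juxtaposing the remaining slots. The $\sigma$-algebras $\tY\subseteq\tZ$ are invariant under all $T_g$ and all relabellings. Hence, by Lemma~\ref{lem:tail}, conditioning a family on either of them introduces no new variables. Substitutions take base lists to base lists. We call $F$ \emph{null} if $\E(F|\tY)=0$.

Fix $r\ge0$ and a direction $w$. For given values of the variables less than $r$, there is a least subspace of $\Q\otimes(W/K)$ that contains $w$ a.s.\ in the remaining variables. We call it the \emph{span of $w$ beyond $r$}. Let $\rho$ exceed the torsion-free rank of $W$. Then $\rho$ copies of $w$, with the remaining variables replaced by successive blocks of variables, a.s.\ generate this span. Indeed, each copy a.s.\ leaves any proper subspace generated by its predecessors.

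\begin{Lem}\label{lem:resample}
Let $h$ be a bounded family with variables less than $r\ge0$, and let $M=(B_q,S_1,\dots,S_n)$ be a base list with $\N_M(h)>0$. Then $\N_{M'}(h)>0$ for a list $M'=(B_q,S'_1,\dots,S'_{n'})$ in which each $S'_j$ is either one of the slots $S(\Delta',t_q)$ of $M$, or $[V]$, where $V$ is the span beyond $r$ of a direction $w$ with $[w]$ among the $S_i$.
\end{Lem}

\begin{proof}
Let $M^1,M^2,\dots$ be copies of $M$ in which the variables beyond $r$ are relabelled into successive blocks. The projections $Q_{M^j}$ commute, and the vectors $Q_{M^j}h$ have the same non-zero norm. Under the spectral measure of $h$, they correspond to infinitely many events of equal positive measure. Hence, for $u=n\rho+1$, some product of $u$ distinct $Q_{M^j}$ does not annihilate $h$.

By Proposition~\ref{prop:concat}, $\N_{M''}(h)>0$ for a list $M''$ consisting of $B_q$ followed by sums of $u$ slots, one from each of these copies. Each sum involves $\rho$ copies of one and the same $S_i$. So it is a.s.\ $\preceq S_i$ if $S_i=S(\Delta',t_q)$, and $\preceq[V]$ if $S_i=[w]$. Apply monotonicity.
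\end{proof}

\begin{Prop}\label{prop:base}
\textup{(1)} For $f\in L^\infty(X)$ we have $\E(f|\tY)=\E(f|\Y)$.

\textup{(2)} There is $f\in L^\infty(X)$ with $\E(f|\Y)=0$ and $\N_{B_q,H_{q'}}(f)>0$ for $q<q'<0$.

\textup{(3)} The factor $\cZ=\mathcal B\cap\tZ$ of $X$ properly contains $\Y$.
\end{Prop}

\begin{proof}
(1) Since $\Y\subseteq\tY$, we may suppose that $\E(f|\Y)=0$. If $f$ is not null, apply Lemma~\ref{lem:resample} with $r=0$. The spans $V$ are fixed non-zero subspaces. We have $[V]\preceq S((K+\Lambda,0),t)$ for all $t$, and $m(K+\Lambda)>m(K)$. This contradicts \eqref{eq:inert}.

(2) We first show that, in every system,
\begin{equation}\label{eq:infsup}
P:=\inf_tP_{S(\Delta,t)}\le\sup_nP_{K_0+n!K}.
\end{equation}
Choose $t_0$ such that $K/(K\cap W(t_0))$ is divisible. Let $t\ge t_0$ and $n'\ge n$. Every $x\in W(t)\cap n!K$ can be written as $x=y+n'!y'$ with $y\in K\cap W(t_0)$ and $y'\in K$. Therefore
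\[
W(t)\cap n!K\subseteq(W(t_0)\cap n!K)+(W(t)\cap n'!K).
\]
Letting $n'\to\infty$ and then $t\to\infty$, we obtain $P_{K_0+(W(t_0)\cap n!K)}P\le P_{K_0+n!K}$. Now $n\to\infty$ yields \eqref{eq:infsup}.

Write $B(t)=(S(\Delta_1,t),\dots,S(\Delta_s,t))$. By the choice of $\Delta$ and by monotonicity, there are $f$ with $\E(f|\Y)=0$ and $\eta>0$ such that $\N_{B(t),S(\Delta,t')}(f)\ge\eta$ for all $t'\ge t$. By \eqref{eq:rec} and \eqref{eq:infsup}, we get $\lim_{n\to\infty}\N_{B(t),K_0+n!K}(f)\ge\eta$ for every $t$. This proves (2).

(3) For $f$ as in (2), the function $\E(f|\tZ)$ is non-zero and orthogonal to $L^2(\Y)$. It lies in $L^2(X)$ by Lemma~\ref{lem:tail}.
\end{proof}

A direction $w$ is \emph{compact} if, for every $n$, it lies a.s.\ in $K_0+n!K$. In this case $w\in H_q$ a.s.\ for all $q<0$. The compact directions form a group closed under substitutions. Let $\K\le\Phi$ consist of the sums $\sum_zw_z(z)$ with all $w_z$ compact.

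\begin{Lem}\label{lem:dir}
\textup{(1)} If $w$ is not compact and $q,q'<0$, then a.s.\ $H_{q'}+\langle w\rangle\preceq S$, where either $S=S(\Delta',t_q)$ with $\Delta'>\Delta$, or $w$ is free and $S=[w]$.

\textup{(2)} If $w$ is compact, then so is $D_bw$. Consequently, $\K$ is closed under substitutions and deletions.
\end{Lem}

\begin{proof}
(1) If $w$ is free, then $H_{q'}+\langle w\rangle\preceq[w]$.

Suppose that the order of $w$ modulo $K$ is finite but tends to infinity. Then, for some prime $\ell$ and every $j$, the group $(K+\langle w\rangle)/K$ a.s.\ has a subgroup of order $\ell^j$. As $W/K$ has only finitely many such subgroups, this subgroup is a.s.\ constant. Hence $K$ has infinite index in
\[
K'=\{x\in W:x\in K+\langle w\rangle\text{ a.s.}\}.
\]
For fixed $t$ and $n$, the group $W(t)\cap n!K'$ is finitely generated, and so it lies a.s.\ in $n!K+\langle w\rangle$. Since $q$ and $q'$ precede the variables of $w$, we may take $\Delta'=(K',0)$.

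Finally, suppose that the order is a.s.\ bounded. Then, for every $n$, the direction $w$ is a.s.\ constant modulo $K_0+n!K$, and thus congruent to $w_0$. As $w$ is not compact, $w_0\notin K_0$. Moreover, $w_0\in H_{q'}+\langle w\rangle$ a.s. Take $\Delta'=(K+\langle w_0\rangle,K_0+\langle w_0\rangle)$.

(2) Take $f$ and $q<q'$ as in Proposition~\ref{prop:base}(2), and put $R=P_{H_{q'}}f^\otimes$ on $X^{B_q}$. Almost surely $P_wR=R$. By \eqref{eq:split}, $\lim\|T_{(D_bw)(z)}R-R\|_2=0$, and so
\[
\N_{B_q,H_{q'}+\langle D_bw\rangle}(f)=\N_{B_q,H_{q'}}(f)>0.
\]
Since $f$ is null, (1) shows that $D_bw$ is compact. The last assertion follows from \eqref{eq:split} and \eqref{eq:delete}.
\end{proof}

\begin{Lem}\label{lem:compact}
Let $F$ be a bounded $\tZ$-measurable family with variables less than $r>0$, and let $\varepsilon>0$. There are a base list $M$ and bounded $\tZ$-measurable families $F_1,\dots,F_l$, all with variables less than $r$, such that the following holds. For every $\kappa=\sum_{z>r}w_z(z)\in\K$ there are $Z(M)$-measurable families $c_a$ with $|c_a|\le1$ and
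\[
\Big\|T_\kappa F-\sum_ac_aF_a\Big\|_2<\varepsilon.
\]
If $F$ is null, the $F_a$ can be chosen null.
\end{Lem}

\begin{proof}
Approximate $F$ by a $Z(M,H_{q'})$-measurable family. After a relabelling that fixes $F$, all variables involved are less than $r$. Apply Proposition~\ref{prop:Z}(3). Since $w_z\in H_{q'}$ a.s.\ and $z>r$, we have $\lim\|T_{w_z(z)}R_j-R_j\|_2=0$ for each $z$, and hence the same holds for $\kappa$. Take $F_a=\E(\varphi_a|\tZ)$, and subtract $\E(\varphi_a|\tY)$ if $F$ is null.
\end{proof}

\section{Mixing and multiple recurrence}\label{sec:rec}

We retain the notation of Section~\ref{sec:ext}. In this section we carry out, over the base $\tY$, Bergelson's PET induction \cite{Be87} and the lifting argument of \cite{FuKa85,BeMc00}. One new point arises: a base list may depend on the very variable along which we want to mix. This is dealt with in the first lemma.

The \emph{degree} $\deg w$ of a direction is the least $e$ such that $D_{b_e}\cdots D_{b_1}w$ is compact. Two directions are \emph{congruent} if their difference is compact.

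\begin{Lem}\label{lem:mix}
Let $w$ be a non-compact direction, and let $F,F'$ be bounded $\tZ$-measurable families with $F$ null. If $z>0$ exceeds the variables of $w$, $F$ and $F'$, then $F'\cdot T_{w(z)}F$ is null.
\end{Lem}

\begin{proof}
First we show that
\begin{equation}\label{eq:early}
Q_M(F'\cdot T_{w(z)}F)=0\quad\text{for every base list $M$ with variables less than $z$.}
\end{equation}
Approximate $F'$ by a $Z(M',H_{q'})$-measurable family $F''$, where $M'$ is a base list with $Z(M')\supseteq Z(M)$. After relabelling, the variables of $F''$ and $M'$ are less than $z$. As $F$ is null, Lemma~\ref{lem:dir}(1) gives $\N_{M',H_{q'}+\langle w\rangle}(F)=0$. By Lemma~\ref{lem:small},
\[
\N_{M'}(F''\cdot T_{w(z)}F)=\lim\langle P_wF^\otimes,F''^{\otimes}\rangle=0,
\]
and \eqref{eq:early} follows.

We now argue by induction on $\deg w$. Assume that $\int cF'\,T_{w(z)}F\ne0$ for a bounded $Z(M)$-measurable family $c$, where $M$ is an arbitrary base list. Choose $0<b<z$ beyond all variables less than $z$ that have appeared, and let $\theta$ be the substitution $z\to\{b,z\}$. By Lemma~\ref{lem:vdC} and \eqref{eq:split},
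\[
\int c'\,F\cdot T_{(D_bw)(z)}T_{w(b)}F\ne0,\qquad\text{where }c'=T_{-w(z)}(c\cdot\theta c).
\]
By induction, $D_bw$ must be compact. Apply Lemma~\ref{lem:compact} to $F$ with a bound less than $b$. We obtain a null $\tZ$-measurable family $F_a$ and a base list $M_1$, both with variables less than $b$, such that $h=F\cdot T_{w(b)}F_a$ has $\N_{M_2}(h)>0$, where $M_2$ is the merger of $M_1$, $M$ and $\theta M$.

Apply Lemma~\ref{lem:resample} to $h$ and $M_2$, with $b<r<z$. We claim that each resulting span $V$ a.s.\ contains a free direction with variables less than $b$. Granting this, $\N_{M_3}(h)>0$ for a base list $M_3$ with variables less than $b$. This contradicts \eqref{eq:early}, applied with $b$ in place of $z$.

To prove the claim, it suffices to find a free direction $u'$, not involving $b$, that lies a.s.\ in $V$. For then $V$ contains the span of $u'$ beyond $r$. That span does not depend on $\alpha_b$, and it a.s.\ contains the copy of $u'$ in which the variables beyond $r$ are moved to just below $b$.

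If $V$ comes from a slot $[u]$ of $M_1$ or $M$, take $u'=u$. Suppose that it comes from a slot $[\theta u]$ of $\theta M$. Write $\partial_cu=u|_{z\to\{c,z\}}-u$, so that $\theta u=u+\partial_bu$. Let $e\ge0$ be maximal such that
\[
u'=\partial_{c_e}\cdots\partial_{c_1}u\qquad(r<c_1<\dots<c_e<z)
\]
is free; such an $e$ exists because $d$-fold differences vanish. The direction $\partial_{c_e}\cdots\partial_{c_1}\theta u$ is a combination of instances of $\theta u$ under substitutions beyond $r$, so it lies a.s.\ in $V$. It differs from $u'$ by $\partial_{c_e}\cdots\partial_{c_1}\partial_bu$, which a.s.\ has finite order modulo $K$, by the choice of $e$. Hence $u'\in V$ a.s.
\end{proof}

\begin{Prop}\label{prop:PET}
If $g_1,\dots,g_n\in\Phi$ are distinct modulo $\K$ and $f_1,\dots,f_n\in L^\infty(\cZ)$, then
\[
\E\Big(\prod_iT_{g_i}f_i\,\Big|\,\tY\Big)=\prod_iT_{g_i}\E(f_i|\Y).
\]
\end{Prop}

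\begin{proof}
All families $F_i$ below are bounded and $\tZ$-measurable. When Lemma~\ref{lem:compact} is applied to several factors of a product, the factors are replaced one at a time, so that the errors can be made arbitrarily small.

\smallskip
\emph{Step 1.} Let $w_1,\dots,w_n$ be pairwise incongruent directions, and let $z$ exceed the variables of all $w_i$ and $F_i$. We claim that $\prod_iT_{w_i(z)}F_i$ is null if some $F_i$ is null. Splitting off the terms $\E(F_i|\tY)$, it suffices to treat the case that all $F_i$ are null. By translation we may take $w_1=0$.

Call two directions of degree $e\ge1$ equivalent if their difference has smaller degree. Let $n_e$ be the number of classes of degree $e$ among $w_2,\dots,w_n$. We argue by induction on $(n_d,\dots,n_1)$, ordered lexicographically. The case $n=1$ is trivial.

Let $n\ge2$, and let $c$ be a bounded $\tY$-measurable family. By Lemma~\ref{lem:vdC}, applied to $F_1$ and $x=c\prod_{i\ge2}T_{w_i(z)}F_i$, it suffices to show that
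\[
\prod_{i\ge2}T_{w_i(z)}F_i\cdot T_{(w_i+D_bw_i)(z)}\big(T_{w_i(b)}F_i\big)
\]
is null. If $D_bw_i$ is compact, Lemma~\ref{lem:compact} replaces $T_{(D_bw_i)(z)}F_i$ by a combination, with $\tY$-measurable coefficients, of null families $F_{i,a}$ whose variables are less than $b$. The two factors with index $i$ then combine to $T_{w_i(z)}(F_i\cdot T_{w_i(b)}F_{i,a})$, and the family in brackets is null by Lemma~\ref{lem:mix}.

We are left with products of null families along the directions $w_i$, $i\ge2$, and those $w_i+D_bw_i$ for which $D_bw_i$ is not compact. These directions are pairwise incongruent, as deleting $b$ shows, and they form the same classes as before. Subtract from all of them one direction $w_j$, $j\ge2$, of least degree $e$. This lowers $n_e$ and preserves $n_{e'}$ for $e'>e$. So the induction hypothesis applies.

\smallskip
\emph{Step 2.} Suppose that the variables of the $F_i$ precede those of the $g_i$, and that some $F_i$ is null. We show that $\prod_iT_{g_i}F_i$ is null, by induction on the number of variables of the $g_i$. If there are none, then $n=1$.

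Otherwise let $z$ be the last variable, and write $g_i=g'_i+w_i(z)$. Partition the indices into classes $C$ according to congruence of the $w_i$, and choose representatives $w_C$. Apply Lemma~\ref{lem:compact} to each $T_{(w_i-w_C)(z)}F_i$, with a bound below all variables of the $g_j$. Up to $\tY$-measurable coefficients, we are reduced to products
\[
\prod_CT_{w_C(z)}\Big(\prod_{i\in C}T_{g'_i}F_{i,a_i}\Big),
\]
where $F_{i,a_i}$ is null if $F_i$ is. Within a class, the $g'_i$ are distinct modulo $\K$. By induction one of the inner products is null, and Step~1 applies.

\smallskip
The proposition follows from Step~2 and Proposition~\ref{prop:base}(1), on writing $f_i=\E(f_i|\Y)+(f_i-\E(f_i|\Y))$.
\end{proof}

We call a factor of $X$ \emph{recurrent} if $\lim\mu\big(\bigcap_{g\in E}T_g^{-1}A\big)>0$ for each of its sets $A$ of positive measure and each finite $E\subseteq\Phi$.

\begin{Prop}\label{prop:lift}
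If $\Y$ is recurrent, then so is $\cZ$.
\end{Prop}

\begin{proof}
Let $A\in\cZ$ have positive measure, and put $f=1_A$. The countably many functions $T_gf$, $g\in\Phi$, span a measurable field of Hilbert spaces over $(\Omega,\tY)$, with inner products $\langle F,F'\rangle_\omega=\E(FF'|\tY)(\omega)$. The group $\Phi$ acts on this field, and hence unitarily on the square-integrable fields of Hilbert--Schmidt operators.

Let $\Theta$ be the projection of $f\otimes f$ onto the $\K$-invariant fields of operators. It is a limit of convex combinations of translates of $f\otimes f$, so $\Theta_\omega$ is positive with trace at most $1$. For $\delta>0$, the spectral subspaces of the $\Theta_\omega$ for $(\delta,\infty)$ form a $\K$-invariant field $\mathcal M_\delta$ of dimension at most $1/\delta$. Let $\varrho_\delta(\omega)$ be the distance from $f$ to $\mathcal M_\delta$ in the fibre over $\omega$.

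Relabellings fix $f$ and preserve $\K$ and $\tY$, so they fix $\varrho_\delta$. By Lemma~\ref{lem:tail} and Proposition~\ref{prop:base}(1), \emph{the function $\varrho_\delta$ is $\Y$-measurable}.

We claim that $\varrho_\delta\to0$ almost everywhere as $\delta\to0$. In other words, the fibrewise component $f_0$ of $f$ in $\ker\Theta$ vanishes. Apply Lemma~\ref{lem:compact} to $f$, with $r=1$ and any $\varepsilon>0$. For all $\kappa\in\K$ with variables beyond $1$, it gives
\begin{equation}\label{eq:f0}
\|f_0\|_2^2=\int T_\kappa f_0\cdot T_\kappa f\le\varepsilon+\sum_a\|\E(T_\kappa f_0\cdot F_a|\tY)\|_2.
\end{equation}
The invariant part of $f_0\otimes f_0$ is the compression of $\Theta$ to its kernel, which is zero. So some convex combination of the $T_\kappa(f_0\otimes f_0)$ has arbitrarily small norm. After relabelling, the variables of these $\kappa$ lie beyond $1$. Pairing with $F_a\otimes F_a$ shows that the corresponding average of $\|\E(T_\kappa f_0\cdot F_a|\tY)\|_2^2$ is arbitrarily small. By \eqref{eq:f0}, $\|f_0\|_2^2\le\varepsilon$, and the claim follows.

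Now let $E\subseteq\Phi$ have $n$ elements. Choose $c\in(0,1)$ such that $\{\E(f|\Y)>c\}$ has positive measure. Choose $\varepsilon>0$ with $16n\varepsilon^2<c^n$, and then $\delta$ such that
\[
B=\{\E(f|\Y)>c\}\cap\{\varrho_\delta<\varepsilon\}\in\Y
\]
has positive measure. Choose $l$ so that the unit ball of every Euclidean space of dimension at most $1/\delta$ has an $\varepsilon$-net with at most $l$ points. For $g\in E$, let $\bar g\in E$ be a representative depending only on $g+\K$. Apply Lemma~\ref{lem:PHJ} to the group $\Phi\times\K$, with $l$ colours, and to the elements $(\bar g,0)$ and $(\bar g,g-\bar g)$ for $g\in E$. Let $\mathcal T\subseteq\Phi\times\K$ be the finite set that is to be coloured.

Since $\Y$ is recurrent, the set $C=\bigcap_{(x,y)\in\mathcal T}T_{x+y}^{-1}B$ has positive measure in $\Omega$. For almost every $\omega\in C$ and all $(x,y)\in\mathcal T$, the vector $T_{x+y}f$ is within $\varepsilon$ of the fibre of $T_x\mathcal M_\delta$ over $\omega$, because $T_y\mathcal M_\delta=\mathcal M_\delta$. For each $x$, number the points of an $\varepsilon$-net in the unit ball of that fibre. Colour $(x,y)$ by the number of a net point within $2\varepsilon$ of $T_{x+y}f$.

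Lemma~\ref{lem:PHJ} provides a monochromatic configuration for almost every $\omega\in C$, and there are only finitely many possible configurations. So there are $s\in\Phi$, a substitution $\theta$ and a set $C'\in\tY$ of positive measure on which
\[
\|T_{s+\theta g}f-T_{s+\theta\bar g}f\|_\omega\le4\varepsilon\quad\text{and}\quad T_{s+\theta\bar g}\E(f|\Y)>c\qquad\text{for all }g\in E.
\]
Distinct representatives $\bar g$ have images $\theta\bar g$ that are distinct modulo $\K$, since $\theta$ can be undone by deletions and a relabelling. As $f$ is an indicator function, Proposition~\ref{prop:PET} shows that, on $C'$,
\[
\E\Big(\prod_{g\in E}T_{s+\theta g}f\,\Big|\,\tY\Big)\ge\E\Big(\prod_{\bar g}T_{s+\theta\bar g}f\,\Big|\,\tY\Big)-16n\varepsilon^2\ge c^n-16n\varepsilon^2>0.
\]
Integrals are unchanged by $T_s$ and by $\theta$. Hence $\int_\Omega\prod_{g\in E}T_gf>0$, as required.
\end{proof}

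\begin{Rmk}
The minimax hypothesis is used in an essential way in Lemma~\ref{lem:dir}(1): a direction of unbounded finite order modulo $K$ generates, in the limit, a fixed infinite extension of $K$. This can fail when infinitely many primes are involved. Our argument therefore does not cover $R=\Q$, and we leave that case open.
\end{Rmk}

It remains to deduce the result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The trivial factor is recurrent. We check, following \cite{Fu81}, that the join of a chain of recurrent factors is recurrent. Let $A$ be a set of positive measure in the join, and let $E\subseteq\Phi$ be finite and non-empty. For some member $\Y$ of the chain, the set $B=\{\E(1_A|\Y)>1-1/(2|E|)\}$ has positive measure. Then
\[
\mu\Big(\bigcap_{g\in E}T_g^{-1}A\Big)\ge\frac12\,\mu\Big(\bigcap_{g\in E}T_g^{-1}B\Big)
\]
for all values of the variables, and the right side has a positive limit.

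By Zorn's lemma there is a maximal recurrent factor. By Propositions~\ref{prop:base}(3) and~\ref{prop:lift}, it equals $\mathcal B$. Now take $E=\{0\}\cup\{[i;\{1\}]:1\le i\le k\}$.

(2) Given a sequence $(r_i)$ in $R^m$, apply (1) to the VIP-systems $v_j(\alpha)=q_j(r(\alpha))$. Their derived groups are minimax by Example~\ref{ex:ring}.

(3) The group $R^n$ is countable, so this follows from (2) and Furstenberg's correspondence principle.
\end{proof}

\end{document}
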